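\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rk}}

\title{Series-parallel matroids, Dowling geometries\\ and polynomials with only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polynomials counting labeled series-parallel matroids by rank have only real zeros and that consecutive ones interlace. We prove the same for simple series-parallel matroids. As an application we show that, in every rank, the Kazhdan--Lusztig polynomial and the $Z$-polynomial of the Dowling geometry of a finite group have only real zeros for all but finitely many groups. This confirms conjectures of Gedeon, Proudfoot and Young and of Proudfoot, Xu and Young for these matroids. The case of a fixed group and arbitrary rank is not settled here.
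\end{abstract}

\section{Introduction}

Many polynomials attached to matroids are known or expected to have only real zeros. By Newton's inequalities, this property forces positive coefficients to be log-concave and unimodal. Two prominent examples are the Kazhdan--Lusztig polynomial $P_M(t)$ of Elias, Proudfoot and Wakefield~\cite{EPW} and the $Z$-polynomial $Z_M(t)$ of Proudfoot, Xu and Young~\cite{PXY}. It was conjectured in \cite{GPY} and \cite{PXY} that they have only real zeros for every matroid $M$, and that the zeros interlace under contraction.

Real-rootedness has been proved for thagomizer matroids~\cite{Zha1} and for sparse paving matroids~\cite{XZ,Zha2}. It fails in general. Cheng and Liu~\cite{CL} found nonunimodal Kazhdan--Lusztig polynomials, and Eberhardt~\cite{Ebe} showed that both conjectures fail for the extended binary Golay matroid.

The conjectures remain open for the Dowling geometries $Q_n(G)$, where $n$ is the rank and $G$ is a finite group~\cite{Dow}. The groups of order $1$ and $2$ give the Coxeter arrangements of types $A$ and $B$. The two polynomials of $Q_n(G)$ depend only on $n$ and $m=|G|$, and we denote them by $P_n^{(m)}(t)$ and $Z_n^{(m)}(t)$.

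\begin{conjecture}[\cite{GPY,PXY}, for Dowling geometries]\label{conj}
The polynomials $P_n^{(m)}(t)$ and $Z_n^{(m)}(t)$ have only real zeros.
\end{conjecture}

Ferroni and Larson~\cite[Proposition 5.2]{FL2} verified this for $n\le15$ and all $m$. They also interpreted the coefficients in terms of series-parallel matroids~\cite{FL1,FL2}. A matroid is \emph{series-parallel} if it is a loop or a coloop, or if it arises from a two-element circuit by series and parallel extensions. Define
$$C_n(t)=\sum_M t^{\,n-\rk M},\qquad E_n(t)=\sum_{M\text{ simple}}t^{\,n-\rk M},$$
where $M$ runs over the series-parallel matroids on $[n]=\{1,\ldots,n\}$. For example,
\begin{gather*}
C_1=1+t,\quad C_2=t,\quad C_3=t+t^2,\quad C_4=t+6t^2+t^3,\\
E_1=1,\quad E_2=0,\quad E_3=E_4=t,\quad E_5=t+15t^2,\quad E_6=t+75t^2.
\end{gather*}
For $n\ge 3$, the polynomials $E_n$ and $C_n$ are the limits of $m^{1-n}P_n^{(m)}$ and $m^{1-n}Z_n^{(m)}$ as $m\to\infty$ (see Lemma~\ref{formula}). Conjecture~\ref{conj} therefore contains the following problem as a limiting case.

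\begin{problem}\label{prob}
Do $C_n(t)$ and $E_n(t)$ have only real zeros for every $n\ge3$?
\end{problem}

Let $f$ and $g$ have only simple negative zeros $r_1>r_2>\cdots$ and $r_1'>r_2'>\cdots$ respectively. We write $g\prec f$ if $\deg f-\deg g\in\{0,1\}$ and $r_1>r_1'>r_2>r_2'>\cdots$. A positive constant counts as such a polynomial. We solve Problem~\ref{prob} in the following stronger form.

\begin{theorem}\label{thmC}
For $n\ge2$, the polynomial $C_n(t)/t$ has degree $n-2$ and only simple negative zeros, and $C_n/t\prec C_{n+1}/t$.
\end{theorem}

\begin{theorem}\label{thmE}
For $n\ge3$, the polynomial $E_n(t)/t$ has degree $\lfloor (n-3)/2\rfloor$ and only simple negative zeros, and $E_n/t\prec E_{n+1}/t$.
\end{theorem}

These results give Conjecture~\ref{conj} in every rank, with at most finitely many exceptional groups.

\begin{theorem}\label{thmD}
For each $n\ge3$ there is an integer $m_0(n)$ such that, for all $m\ge m_0(n)$, the polynomials $P_n^{(m)}$ and $Z_n^{(m)}$ have only simple negative zeros, and
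$$P_n^{(m)}\prec P_{n+1}^{(m)},\qquad Z_n^{(m)}\prec Z_{n+1}^{(m)}.$$
\end{theorem}

Theorem~\ref{thmD} falls short of the full conjecture, because $m_0(n)$ depends on $n$. In particular it does not cover complete graphs.

The proofs add a second variable, establish interlacing in that variable, and count the zeros that cross a fixed point as $t$ varies. B\'erczi and Kiem~\cite{BK} used this strategy for the Poincar\'e polynomials of $\overline{\mathcal M}_{0,n}$. For $C_n$ the interlacing comes from Rolle's theorem and a degree count. For $E_n$ we replace the degree count by the theory of bell-shaped functions of Kwa\'snicki and Simon~\cite{Kwa,KS}.

Section 2 contains the proofs of Theorems~\ref{thmC} and~\ref{thmE}. Section 3 gives the consequences for the enumeration of matroids and for Dowling geometries.

\section{Main results}

Put $\mathcal C(x)=\sum_{n\ge1}C_n(t)x^n/n!$ and $\mathcal E(u)=\sum_{n\ge1}E_n(t)u^n/n!$. Let $y=y(x)$ be the compositional inverse of
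\begin{equation}\label{inv}
x=\log(1+y)+\frac{\log(1+ty)}{t}-y.
\end{equation}
We use the following two identities of Ferroni and Larson~\cite{FL1}, the first of which rests on an enumeration by Drake~\cite{Dra}:
\begin{equation}\label{gf}
\mathcal C'(x)=1+t+ty(x),\qquad
\mathcal C(x)=tx+\mathcal E\!\left(\frac{e^{tx}-1}{t}\right).
\end{equation}
The second says that a series-parallel matroid other than a loop is determined by its parallel classes and its simplification. Duality gives $t^nC_n(1/t)=C_n(t)$.

Throughout this section $t=-s$ with $s>0$. Set
$$Q=(1+y)(1-sy),\qquad R=1+sy^2,\qquad I=(-1,1/s).$$
By \eqref{inv} we have $dx/dy=R/Q$. Hence $y(x)$ extends to an increasing real analytic bijection from $\mathbb R$ onto $I$, with $y(0)=0$, and
$$D:=\frac{d}{dx}=\frac QR\,\frac{d}{dy}.$$

Our first lemma converts information about zeros in $y$ into information about zeros in $s$.

\begin{lemma}\label{cross}
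Let $u(y,s)$ be a smooth real function on $[-1,0]\times(0,\infty)$, and let $\nu(s)$ be the number of zeros of $u(\cdot,s)$ in $(-1,0)$. Suppose that the following hold for some integers $d,e\ge0$.
\begin{enumerate}
\item[(a)] For every $s$, we have $u(-1,s)\ne0$, and the zeros of $u(\cdot,s)$ in $[-1,0]$ are simple.
\item[(b)] The function $u(0,\cdot)$ has at most $d$ positive zeros.
\item[(c)] We have $\nu(s)\le e$ for small $s$ and $\nu(s)\ge e+d$ for large $s$.
\end{enumerate}
Then $u(0,\cdot)$ has exactly $d$ distinct positive zeros.

Suppose further that $\tilde u$ satisfies the same conditions with the same $e$ and possibly another $d$, that its counting function satisfies $\nu\le\tilde\nu\le\nu+1$, and that $u(0,\cdot)$ and $\tilde u(0,\cdot)$ have no common positive zero. Then their positive zeros alternate, and the smallest belongs to $\tilde u(0,\cdot)$.
\end{lemma}

\begin{proof}
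By (a) and the implicit function theorem, $\nu$ is locally constant wherever $u(0,s)\neq0$. Near a zero $s_0$ of $u(0,\cdot)$ it takes only the values $\nu(s_0)$ and $\nu(s_0)+1$. So $\nu$ changes by at most $1$ across each such zero. By (b) and (c), there are exactly $d$ zeros, $\nu$ increases by $1$ across each of them, and $\nu(s)=e$ for small $s$.

For the second part, $\tilde\nu-\nu$ starts at $0$ and stays in $\{0,1\}$. It goes up across each zero of $\tilde u(0,\cdot)$ and down across each zero of $u(0,\cdot)$. Hence these zeros alternate as stated.
\end{proof}

Let $f(x)=y'(x)=Q/R$. By induction,
\begin{equation}\label{Nk}
f^{(k)}(x)=\frac{QN_k}{R^{2k+1}},\qquad N_0=1,\qquad
N_{k+1}=R\,(QN_k)'-(2k+1)R'QN_k,
\end{equation}
where primes on $Q$, $R$ and $N_k$ denote derivatives in $y$. Each $N_k$ is a polynomial in $y$ and $s$, and $N_k(-1)=(1+s)^{2k}$.

\begin{lemma}\label{bell}
For every $s>0$ and $k\ge0$, the polynomial $N_k$ has exactly $k$ zeros in $I$, and they are simple. They divide $I$ into $k+1$ open intervals, each of which contains one zero of $N_{k+1}$.
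\end{lemma}

\begin{proof}
We have $N_1=(1-s)(1-sy^2)-4sy$, so that
$$N_1(-1)=(1+s)^2>0,\qquad N_1(1/s)=-(1+s)^2/s<0.$$
Thus $N_1$ has degree at most $2$ and only simple real zeros. Exactly one of them lies in $I$, and none is an endpoint of $I$.

Let $k\ge1$. Suppose that $N_k$ has degree $d\le3k-1$ and $d$ distinct real zeros, none of them an endpoint of $I$. The rational function $v=QN_k/R^{2k+1}$ has no real poles and has $d+2$ distinct real zeros. It tends to $0$ as $y\to\pm\infty$, since $d+2<4k+2$. By Rolle's theorem, $dv/dy=N_{k+1}/R^{2k+2}$ vanishes in each of the $d+3$ open intervals determined by the zeros of $v$.

On the other hand, $N_{k+1}$ is nonzero and $\deg N_{k+1}\le d+3$ by \eqref{Nk}. So $N_{k+1}$ has one simple zero in each of these intervals and no other zeros. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $k=n-2$. By \eqref{gf} and \eqref{Nk},
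$$C_{k+2}(-s)=-sN_k(0,s).$$
At $s=0$ the recurrence gives $N_k=1$ identically. Thus $N_k(0,s)$ is a nonzero polynomial in $s$. Its degree is at most $k$, because a series-parallel matroid on two or more elements has positive rank.

We apply Lemma~\ref{cross} to $u=N_k$ with $e=0$ and $d=k$. Condition (a) follows from Lemma~\ref{bell}, and we have just checked (b). For small $s$, the polynomial $N_k$ has no zeros in $[-1,0]$, so all $k$ zeros of $f^{(k)}$ are positive. Substitution in \eqref{inv} shows that
$$y(x;s)=-\frac1s\,y(-sx;1/s).$$
Hence for large $s$ all $k$ zeros of $f^{(k)}$ are negative. This proves (c), so $C_{k+2}(t)/t$ has $k$ distinct negative zeros.

By Lemma~\ref{bell}, the second part of Lemma~\ref{cross} applies with $\tilde u=N_{k+1}$. This gives $C_n/t\prec C_{n+1}/t$.
\end{proof}

We turn to $E_n$. Define
$$G_1(x)=1-sy(x),\qquad G_{n+1}=(D+ns)G_n\quad(n\ge1).$$
If $u=(e^{tx}-1)/t$, then $d/du=e^{sx}D$. So \eqref{gf} gives $\mathcal E^{(n)}(u)=e^{nsx}G_n(x)$ near $x=0$. Writing $G_n=(1-sy)^nU_n$, we obtain
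\begin{equation}\label{Un}
U_1=1,\qquad U_{n+1}=\frac{(1+y)\,\partial_yU_n-nsy\,U_n}{1+sy^2},\qquad E_n(-s)=U_n(0,s).
\end{equation}
To use Lemma~\ref{cross} we must show that the real zeros of $G_n$ are simple. We do this by bounding the number of sign changes of $G_n$ in terms of the Laplace transform
$$L(\la)=\int_{-\infty}^{\infty}e^{\la x}f(x)\,dx.$$

By \eqref{inv}, the function $e^{x}$ is an analytic local coordinate at $y=-1$, and $e^{-sx}$ is one at $y=1/s$. Hence $y(x)$ is a convergent power series in $e^x$ near $x=-\infty$, and for large $x$,
\begin{equation}\label{tail}
G_1(x)=\sum_{j\ge1}a_je^{-jsx},\qquad f(x)=\sum_{j\ge1}ja_je^{-jsx},\qquad a_1>0.
\end{equation}
Infinitely many $a_j$ are nonzero, since $G_1$ is real analytic and bounded on $\mathbb R$. The integral $L(\la)$ converges for $-1<\operatorname{Re}\la<s$. Termwise integration of the two expansions continues it to a meromorphic function with only simple real poles. Its positive poles are the points $js$ with $a_j\neq0$, and the principal part at $js$ is $ja_j/(js-\la)$.

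A smooth positive function on $\mathbb R$ is \emph{bell-shaped} if it tends to $0$ at $\pm\infty$ and its $k$th derivative changes sign exactly $k$ times for every $k$. By Lemma~\ref{bell}, our $f$ is bell-shaped. We need the following part of the characterization of such functions.

\begin{theorem}[Kwa\'snicki and Simon~\cite{KS}]\label{KS}
Let $f$ be an integrable bell-shaped function. There are $a\ge0$, $b,c\in\mathbb R$ and a locally bounded real function $\varphi$ such that, for purely imaginary $\la\ne0$,
\begin{multline}\label{rep}
\int_{-\infty}^{\infty} e^{\la x}f(x)\,dx=\exp\biggl(a\la^2+b\la+c\\
+\int_{-\infty}^{\infty}\Bigl(\frac1{\sigma-\la}-\Bigl(\frac1\sigma+\frac{\la}{\sigma^2}\Bigr)\mathbf 1_{|\sigma|\ge1}\Bigr)\varphi(\sigma)\,d\sigma\biggr).
\end{multline}
Moreover $\sigma\varphi(\sigma)\ge0$, the integral $\int_{|\sigma|\ge1}|\varphi(\sigma)||\sigma|^{-3}d\sigma$ is finite, and $\varphi-k$ changes sign at most once for every integer $k$.
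\end{theorem}

For our $f$, the function $\varphi$ records the poles and zeros of $L$. In what follows we ignore the values of step functions at their jumps.

\begin{lemma}\label{drop}
For $f=y'$, the value $|\varphi(\sigma)|$ is the number of poles minus the number of zeros of $L$ between $0$ and $\sigma$, counted with multiplicity. If $0<\sigma_1<\sigma_2$ or $\sigma_2<\sigma_1<0$, then
\begin{equation}\label{dropineq}
|\varphi(\sigma_2)|\ge|\varphi(\sigma_1)|-1.
\end{equation}
\end{lemma}

\begin{proof}
By analytic continuation, \eqref{rep} represents $L$ in the upper half-plane. The imaginary part of the exponent is a continuous branch of $\arg L$ there, with boundary values $\pi\varphi(\sigma)$ almost everywhere. Since $L$ is meromorphic and real on the real axis, $\varphi$ is an integer-valued step function. From left to right it rises by $1$ at a pole and falls by the multiplicity at a zero. It is constant near $0$, and this constant is $0$ because $\sigma\varphi(\sigma)\ge0$. This proves the first assertion.

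Suppose that \eqref{dropineq} fails with $0<\sigma_1<\sigma_2$, and put $k=\varphi(\sigma_2)+1\ge1$. Then $\varphi-k$ is negative near $0$, positive at $\sigma_1$ and negative at $\sigma_2$. This contradicts Theorem~\ref{KS}. The negative half-line is treated in the same way.
\end{proof}

For $n\ge1$ define
$$g_n=\prod_{j=1}^{n-1}(D+js)\,f,\qquad L_n(\la)=L(\la)\prod_{j=1}^{n-1}(js-\la).$$
Then $G_n'=-sg_n$, and $L_n$ is the Laplace transform of $g_n$. Let $p_n$ be the smallest positive pole of $L_n$, that is, the least $js$ with $j\ge n$ and $a_j\ne0$. Let $z_n$ be the number of zeros of $L_n$ in $(0,p_n)$, counted with multiplicity.

\begin{lemma}\label{zn}
We have $z_1=0$ and $z_{n+1}-z_n\in\{0,1\}$. For large $x$, the sign of $G_n(x)$ is $(-1)^{z_n}$.
\end{lemma}

\begin{proof}
Since $p_1=s$ and $L>0$ on $(0,s)$, we have $z_1=0$.

If $a_n=0$, then $p_{n+1}=p_n>ns$, and $L_{n+1}=(ns-\la)L_n$ has exactly one more zero than $L_n$ in $(0,p_n)$. If $a_n\neq0$, then $p_n=ns$ and $L_{n+1}(ns)\ne0$. In this case $z_{n+1}-z_n$ is the number of zeros of $L$ in $(ns,p_{n+1})$. As $L$ has no pole in that interval, this number is at most $1$ by Lemma~\ref{drop}.

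Finally, write $p_n=js$. By \eqref{tail}, $G_n(x)\sim Be^{-jsx}$ as $x\to+\infty$, where $B=a_j\prod_{i=1}^{n-1}(is-js)$. The principal part of $L_n$ at $p_n$ is $jB/(p_n-\la)$. Since $L_n(0)>0$, the sign of $B$ is $(-1)^{z_n}$.
\end{proof}

The next lemma is the key estimate. Its proof adapts the argument by which Kwa\'snicki~\cite{Kwa} bounded the sign changes of ordinary derivatives. We use the classical fact that convolution with a Gaussian density, or with a one-sided exponential density, does not increase the number of sign changes~\cite{Kar}.

\begin{lemma}\label{upper}
The function $G_n$ changes sign at most $z_n$ times.
\end{lemma}

\begin{proof}
Since $G_n(x)\to0$ as $x\to+\infty$, its derivative $-sg_n$ changes sign at least as often as $G_n$ does. It therefore suffices to show that $g_n$ has at most $z=z_n$ sign changes.

We first factor $L_n$. Let $A(\la)=\prod(1-\la/\zeta)$, the product being over the $z$ zeros $\zeta$ of $L_n$ in $(0,p_n)$. For $\zeta>0$, multiplying \eqref{rep} by $1-\la/\zeta$ subtracts $\mathbf 1_{\sigma>\zeta}$ from $\varphi$ and changes only the constants $b$ and $c$ otherwise. Hence $L_n/A$ has the form \eqref{rep} with $\varphi$ replaced by
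$$\varphi_n(\sigma)=\begin{cases}\varphi(\sigma),&\sigma<0,\\ 0,&0<\sigma<p_n,\\ \varphi(\sigma)-\varphi(p_n-),&\sigma>p_n.\end{cases}$$
As $\varphi(p_n+)=\varphi(p_n-)+1$, inequality \eqref{dropineq} shows that $\varphi_n\ge0$ on $(0,\infty)$. It also shows that $\varphi_n$ itself satisfies \eqref{dropineq}.

Let $\mu(\sigma)$ be the minimum of $|\varphi_n|$ on the half-line that starts at $\sigma$ and points away from $0$. Then $\mu$ is integer-valued and nondecreasing away from $0$, and $\psi=|\varphi_n|-\mu$ takes only the values $0$ and $1$. Let $\alpha_1,\alpha_2,\ldots$ be the jumps of $\mu$, repeated according to their size. The integrability of $\varphi$ gives $\sum\alpha_i^{-2}<\infty$.

The maximal intervals on which $\psi=1$ are bounded, because the minimum defining $\mu$ is attained. Their closures are disjoint. Denote the endpoints of the $i$th such interval by $\gamma_i$ and $\beta_i$, with $|\gamma_i|<|\beta_i|$. Every positive $\gamma_i$ is at least $p_n$. Evaluating the integral in \eqref{rep} gives
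\begin{equation}\label{prod}
L_n(\la)=L_n(0)\,e^{a\la^2+b'\la}A(\la)\prod_i\frac{e^{-\la/\alpha_i}}{1-\la/\alpha_i}\prod_i\frac{1-\la/\beta_i}{1-\la/\gamma_i}
\end{equation}
for some $b'\in\mathbb R$. Each product may be finite or empty. On the imaginary axis, every factor of the two products has modulus at most $1$.

Next let $K$ be a finite partial product of the last product in \eqref{prod}. Its partial fraction expansion is
$$K(\la)=\rho_0+\sum_i\frac{\rho_i}{1-\la/\gamma_i},\qquad
\rho_i=\Bigl(1-\frac{\gamma_i}{\beta_i}\Bigr)\prod_{j\ne i}\frac{1-\gamma_i/\beta_j}{1-\gamma_i/\gamma_j},$$
with $\rho_0=\prod_i\gamma_i/\beta_i>0$. Each $\rho_i$ is positive, because $\gamma_i$ lies outside the closed interval between $\gamma_j$ and $\beta_j$ for $j\ne i$. Consequently
$$A(\la)K(\la)=\tilde A(\la)+\sum_i\frac{\rho_iA(\gamma_i)}{1-\la/\gamma_i},$$
where $\tilde A$ is a polynomial of degree $z$ whose leading coefficient has sign $(-1)^z$. The number $A(\gamma_i)$ is positive if $\gamma_i<0$, and it has sign $(-1)^z$ if $\gamma_i>0$. For $h>0$ put
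$$T_h(\la)=\sum_{\gamma_i<0}\frac{\rho_iA(\gamma_i)}{1-\la/\gamma_i}
+\tilde A\Bigl(\frac{e^{h\la}-1}{h}\Bigr)
+e^{zh\la}\sum_{\gamma_i>0}\frac{\rho_iA(\gamma_i)}{1-\la/\gamma_i}.$$
This is the Laplace transform of a signed measure with three parts:
\begin{itemize}
\item a nonnegative density on $(-\infty,0)$;
\item atoms at $0,h,\ldots,zh$, where for small $h$ the atom at $jh$ has sign $(-1)^j$;
\item a density on $(zh,\infty)$ that is zero or has sign $(-1)^z$.
\end{itemize}
So for small $h$ this measure has exactly $z$ sign changes.

Now fix $\varepsilon>0$. Multiply $T_h$ by $L_n(0)e^{(a+\varepsilon)\la^2+b'\la}$ and by finitely many factors of the first product in \eqref{prod}. This amounts to a positive scaling, a translation, and convolutions with a Gaussian density and with one-sided exponential densities. The result is therefore the transform of a function with at most $z$ sign changes.

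Let $h\to0$, and then let the two partial products tend to the full products. On the imaginary axis, the transforms are bounded at each stage by a fixed polynomial times $e^{-\varepsilon|\la|^2}$. By Fourier inversion the functions converge pointwise, and the final limit is the convolution of $g_n$ with a Gaussian density of variance $2\varepsilon$. This in turn converges pointwise to $g_n$ as $\varepsilon\to0$. Pointwise limits do not increase the number of sign changes, so $g_n$ has at most $z$ of them.
\end{proof}

\begin{lemma}\label{simple}
The real zeros of $G_n$ are simple. The real zeros of $G_{n+1}$ and $G_n$ strictly alternate, and the leftmost belongs to $G_{n+1}$.
\end{lemma}

\begin{proof}
Let $d_n$ be the number of distinct real zeros of $G_n$. It is finite, since $G_n$ is a nonzero rational function of $y$. Put $H=e^{nsx}G_n$. Then $H'=e^{nsx}G_{n+1}$, and $H(x)\to0$ as $x\to-\infty$. So $H'$ changes sign to the left of the first zero of $H$, and also between any two consecutive zeros of $H$. This accounts for $d_n$ sign changes.

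Suppose that $z_{n+1}=z_n+1$. By Lemma~\ref{zn}, $HH'<0$ for large $x$. But $HH'>0$ just to the right of the last zero of $H$, or at some point if $H$ has no zeros. So $H'$ changes sign once more, to the right of all zeros of $H$.

In all cases, then, $G_{n+1}$ changes sign at no fewer than $d_n+z_{n+1}-z_n$ points, none of which is a zero of $G_n$. Lemma~\ref{upper} gives $d_n\le z_n$. The same count, together with $d_1=z_1=0$, gives $d_n\ge z_n$ by induction. Thus $d_n=z_n$ for all $n$, and the points just found are all the real zeros of $G_{n+1}$. This proves the alternation. In particular $G_n$ and $G_{n+1}=G_n'+nsG_n$ have no common real zero, so the real zeros of $G_n$ are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
We apply Lemma~\ref{cross} to $u=U_n$ with $e=1$ and $d=\lfloor(n-3)/2\rfloor$. By \eqref{Un},
$$U_n(-1,s)=(n-1)!\left(\frac{s}{1+s}\right)^{n-1}\neq0.$$
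Together with Lemma~\ref{simple}, this gives condition (a).

As $s\to0$, recurrence \eqref{Un} gives $U_2=-sy+O(s^2)$ and
$$U_n=-s(1+y)+O(s^2)\qquad(n\ge3).$$
These estimates are uniform on $[-1,0]$ and may be differentiated in $y$. Hence for small $s$ the function $U_n$ is strictly decreasing on $[-1,0]$, and $\nu(s)\le1$. We also see that $E_n(t)=t+O(t^2)$.

For large $s$, put $\tilde U_n(w)=s^{-(n-1)/2}U_n(w/\sqrt s,s)$. Then
$$\tilde U_{n+1}=\frac{(1+w/\sqrt s\,)\,\tilde U_n'-nw\,\tilde U_n}{1+w^2}.$$
So as $s\to\infty$, $\tilde U_n$ converges locally uniformly on $\mathbb R$ to the rational function $V_n$ defined by
$$V_1=1,\qquad (1+w^2)\,e^{-nw^2/2}\,V_{n+1}=\bigl(e^{-nw^2/2}V_n\bigr)'.$$
In particular $E_n(-s)=O(s^{(n-1)/2})$. Therefore
\begin{equation}\label{deg}
\deg E_n\le (n-1)/2\qquad(n\ge1),
\end{equation}
which proves (b).

The function $e^{-nw^2/2}V_n$ tends to $0$ at $\pm\infty$. By Rolle's theorem and induction, $V_n$ changes sign at least $n-1$ times. Since $V_n(-w)=(-1)^{n-1}V_n(w)$, at least $\lfloor(n-1)/2\rfloor=d+1$ of these sign changes occur at negative $w$. They persist for large $s$, so $\nu(s)\ge d+1$. This proves (c).

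By Lemma~\ref{cross}, $E_n(t)/t$ has $d$ distinct negative zeros, and by \eqref{deg} it has no others. By Lemma~\ref{simple}, the second part of Lemma~\ref{cross} applies with $\tilde u=U_{n+1}$. This gives $E_n/t\prec E_{n+1}/t$.
\end{proof}

\section{Applications and related topics}

\subsection{Series-parallel matroids of given rank}

Let $c(n,k)$ be the number of series-parallel matroids on $[n]$ of corank $k$, and let $e(n,k)$ be the number of those that are simple. Theorems~\ref{thmC} and~\ref{thmE}, combined with Newton's inequalities, give the following.

\begin{corollary}
Let $n\ge3$ and $d=\lfloor(n-3)/2\rfloor$. The sequences
$$c(n,k)\Big/\binom{n-2}{k-1}\quad(1\le k\le n-1),\qquad
e(n,k)\Big/\binom{d}{k-1}\quad(1\le k\le d+1)$$
are log-concave. In particular, the number of series-parallel matroids on $[n]$ is unimodal in the rank, and so is the number of simple ones.
\end{corollary}

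\subsection{Dowling geometries}

Let $W_m(n,k)$ be the number of flats of corank $k$ in $Q_n(G)$. The contraction at such a flat simplifies to $Q_k(G)$~\cite{Dow}, and by~\cite{Ben},
\begin{equation}\label{whit}
\sum_{n\ge k}W_m(n,k)\frac{x^n}{n!}=\frac{e^x}{k!}\left(\frac{e^{mx}-1}{m}\right)^k.
\end{equation}
The polynomials $P_n^{(m)}$ and $Z_n^{(m)}$ are uniquely determined by the following conditions~\cite{PXY,BV}. We have $P_0^{(m)}=1$ and $\deg P_n^{(m)}<n/2$ for $n\ge1$, and
\begin{equation}\label{Zdef}
Z_n^{(m)}(t)=\sum_{k=0}^nW_m(n,k)\,t^{n-k}P_k^{(m)}(t)=t^nZ_n^{(m)}(1/t).
\end{equation}
The next lemma is a form of the interpretation due to Ferroni and Larson~\cite{FL1,FL2}. We include the short proof.

\begin{lemma}\label{formula}
With $\pi$ running over the set partitions of $[n]$,
$$P_n^{(m)}=\sum_\pi m^{n-|\pi|}\prod_{B\in\pi}E_{|B|},\qquad
Z_n^{(m)}=\sum_\pi m^{n-|\pi|}\prod_{B\in\pi}C_{|B|}.$$
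\end{lemma}

\begin{proof}
The two right-hand sides have exponential generating functions
$$\mathcal P(u)=\exp\bigl(\mathcal E(mu)/m\bigr),\qquad \mathcal Z(x)=\exp\bigl(\mathcal C(mx)/m\bigr).$$
By \eqref{gf},
$$\mathcal Z(x)=e^{tx}\,\mathcal P\!\left(\frac{e^{mtx}-1}{mt}\right).$$
In view of \eqref{whit}, this is the first equality in \eqref{Zdef}. The second equality follows from $t^kC_k(1/t)=C_k(t)$, and the degree condition follows from \eqref{deg}. Uniqueness completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Fix $n\ge3$ and let $m\to\infty$. By Lemma~\ref{formula},
$$m^{1-n}P_n^{(m)}\to E_n,\qquad m^{1-n}Z_n^{(m)}\to C_n$$
coefficientwise, and $P_n^{(m)}(0)=Z_n^{(m)}(0)=1$. Both $E_n$ and $C_n$ have the form $t+O(t^2)$. Hence $P_n^{(m)}(\tau m^{1-n})$ and $Z_n^{(m)}(\tau m^{1-n})$ both tend to $1+\tau$. So for large $m$, each of $P_n^{(m)}$ and $Z_n^{(m)}$ has a real zero of the form $-(1+o(1))m^{1-n}$, which we call its small zero.

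By Theorem~\ref{thmE}, $P_n^{(m)}$ also has a real zero close to each of the $\lfloor(n-3)/2\rfloor$ negative zeros of $E_n$. Since $\deg P_n^{(m)}\le\lfloor(n-1)/2\rfloor$, these and the small zero are all its zeros.

By Theorem~\ref{thmC}, $Z_n^{(m)}$ has a real zero close to each of the $n-2$ negative zeros of $C_n$. By \eqref{Zdef}, it also vanishes at the reciprocal of its small zero. This accounts for all $n$ of its zeros.

Finally, compare ranks $n$ and $n+1$. For large $m$, the small zero in rank $n+1$ is closer to $0$ than the small zero in rank $n$, and so its reciprocal is more negative. The remaining zeros are ordered in the same way as their limits, which strictly interlace by Theorems~\ref{thmC} and~\ref{thmE}. Hence $P_n^{(m)}\prec P_{n+1}^{(m)}$ and $Z_n^{(m)}\prec Z_{n+1}^{(m)}$.
\end{proof}

For fixed $m$, the generating function of the $Z$-polynomials is a power of
$$e^{\mathcal C(x)}=(1+y)(1+ty)\,e^{-ty^2/2},$$
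after rescaling $x$. When $t<0$ this function is unbounded as $y\to\pm\infty$, so the count of zeros in Lemma~\ref{bell} does not carry over. We close with the question that this leaves open.

\begin{problem}
Can the threshold $m_0(n)$ in Theorem~\ref{thmD} be taken to be $1$ for every $n$?
\end{problem}

\end{document}
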